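\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Splitting for the BO equation: rough data and long times]{Operator splitting for the Benjamin--Ono equation:\\ rough data and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Godunov and Strang splitting for the Benjamin--Ono equation on the line, with the entropy solution of Burgers' equation as the nonlinear step. Both methods are shown to converge in $L^2$ for all data in $L^2$, without a frequency filter, and uniformly on time intervals whose length is a negative power of the step $\tau$. The rate is algebraic for data in $H^s$ with any $s>0$. For $H^5$ data of any size the error grows at most quadratically in time. It is $O((1+t)^2\tau)$ for all $t\ge0$ for Godunov splitting, and $O((1+t)^2\tau^2)$ for $t\le c\tau^{-1/2}$ for Strang splitting. We also prove that weak $L^2$ solutions with the local smoothing property are unique.
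\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is operator splitting for the Benjamin--Ono equation when the data are rough or the time interval is long. The equation was proposed in \cite{Ben,Ono} as a model for long internal waves in a deep fluid. We write the Cauchy problem as
\begin{equation}\label{eq:BO}
 u_t=Hu_{xx}-(u^2)_x,\qquad u|_{t=0}=u_0,\qquad x\in\R,
\end{equation}
where $u$ is real and the Hilbert transform $H$ has symbol $-i\operatorname{sgn}\xi$. The substitution $u\mapsto-2u$ gives the form $u_t=uu_x+Hu_{xx}$. The equation is completely integrable, and it conserves the $L^2$ norm.

Global smooth solutions were constructed in \cite{Saut,ABFS}. Ginibre and Velo \cite{GV} obtained weak solutions for $L^2$ data from the local smoothing effect of Kato \cite{Kato}. Following Tao's work in $H^1$ \cite{Tao}, well-posedness was proved in $L^2$ by Ionescu and Kenig \cite{IK}, and in the sharp range $H^s$, $s>-1/2$, by Killip, Laurens and Vi\c{s}an \cite{KLV}. Unconditional uniqueness holds for $s>3-\sqrt{33/4}$ by \cite{MP}, a range that does not include $L^2$. G\'erard \cite{Ger} found an explicit formula for the solution.

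To define the splitting, put $A=H\partial_x^2$ and $B(u)=-(u^2)_x$. Let $\Phi_A^t=e^{tA}$, and let $\Phi_B^t$ be the entropy solution operator of Burgers' equation $w_t=B(w)$. Fix a step $\tau>0$ and set $t_n=n\tau$. \emph{Godunov splitting} approximates $u(t_n)$ by
\begin{equation}\label{eq:god}
 u_{n+1}=\Phi_A^\tau\circ\Phi_B^\tau(u_n),
\end{equation}
and \emph{Strang splitting} by
\begin{equation}\label{eq:str}
 u_{n+1}=\Phi_A^{\tau/2}\circ\Phi_B^\tau\circ\Phi_A^{\tau/2}(u_n).
\end{equation}
Both are defined for every $u_0\in L^2$, and $\norm{u_n}_{L^2}\le\norm{u_0}_{L^2}$.

Dutta, Holden, Koley and Risebro \cite{DHKR} obtained first and second order error estimates on bounded time intervals, for data in $H^{5/2}$ and $H^{9/2}$ respectively. Their analysis follows \cite{HKRT,HLR} and requires that no shock forms. Two questions remain. Does the method converge in its natural space $L^2$, where shocks do form and dissipate energy? And for how long is it accurate? Gronwall's inequality only reaches times of order $\log(1/\tau)$.

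The closest results on the first question are the following. For the Korteweg--de Vries (KdV) equation, a Lax--Wendroff theorem for splitting was proved in \cite{HKR}, and a filtered splitting was analyzed at low regularity in \cite{RS}. Galtung \cite{Gal} proved that a Galerkin scheme for \eqref{eq:BO} with $L^2$ data converges locally, along a subsequence, to a weak solution. On the circle, a scheme that discretizes G\'erard's formula and has no time steps converges for $L^2$ data \cite{ABL}, with no rate. For $H^s$ data, $s>1$, its error grows linearly in time \cite{ABCD}. The splitting in \cite{ABCM} uses the exact Benjamin--Ono flow as a substep for perturbed equations, and its error constant grows exponentially. On the second question, polynomial error growth is classical for integrable ordinary differential equations \cite{HLW}. For related results on nonlinear Schr\"odinger equations see \cite{CS,Choi,FW}.

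We answer both questions on the line. The schemes converge in $L^2$ for all $u_0\in L^2$, uniformly up to times $\tau^{-\gamma}$ for an absolute $\gamma>0$, and at an algebraic rate if $u_0\in H^s$ with $s>0$. For smooth data of any size the full orders hold, with a constant that grows only quadratically in time. No spatial decay is assumed. The method also shows that the weak solutions of Ginibre and Velo are unique.

The proofs have two ingredients. The first is a local smoothing estimate for the splitting scheme that survives the formation of shocks. For the exact flow, estimates of this kind are in \cite{GV,KM}, and for other schemes in \cite{Gal}. The second is a stability theory with polynomial constants, which we obtain by differentiating G\'erard's formula with respect to the data. For rough data we apply the formula to the gauge variable of \cite{KLV} rather than to $u$. The resulting gradient is localized in space, so it can be paired with the local smoothing estimate. We also use the mollification argument of Constantin, E and Titi \cite{CET}, Strichartz estimates on short time intervals as in \cite{KT}, and a variant of an $L^\infty$ bound of Chen \cite{Chen}.

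Section~\ref{sec:op} recalls the results we use, states the theorems, and treats the two substeps. Section~\ref{sec:stab} concerns the stability of the exact flow. The theorems are proved for Godunov splitting in Section~\ref{sec:god} and for Strang splitting in Section~\ref{sec:str}.

\section{Operator splitting}\label{sec:op}

We write $\norm{\cdot}$ for the $L^2(\R)$ norm, $\ip fg=\int f\bar g\,dx$, $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $D=-i\partial_x$, $\jb x=(1+x^2)^{1/2}$, and $I_j=[j,j+1]$. Thus $A=iD|D|$. All data and solutions are real.

\begin{theorem}[\cite{Saut,ABFS,IK,KLV}]\label{thm:wp}
For $s\ge2$ and $u_0\in H^s$, problem \eqref{eq:BO} has a unique solution $u(t)=\Phi^tu_0$ in $C(\R;H^s)$. For every $s>-1/2$ the flow extends to a continuous map $\R\times H^s\to H^s$. It preserves the $L^2$ norm when $s\ge0$.
\end{theorem}

Let $\Pi$ be the orthogonal projection onto $L^2_+=\{f:\operatorname{supp}\hat f\subset[0,\infty)\}$, and let $H^s_+=H^s\cap L^2_+$. Functions in $L^2_+$ extend to the upper half-plane by $f(x+iy)=(e^{-yD}f)(x)$. For real $v\in L^2$ put $T_vf=\Pi(vf)$ and $L_v=D-T_v$. The Lax operator $L_v$ is self-adjoint on $L^2_+$ with domain $H^1_+$. Since $\norm{T_vf}\le\norm v\,\norm f^{1/2}\norm{f_x}^{1/2}$, we have
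\begin{equation}\label{eq:equiv}
 \norm{L_vf}+\norm f\simeq\norm f_{H^1},
\end{equation}
with constants that depend only on an upper bound for $\norm v$.

On $Y=\{f\in L^2_+:\hat f\in H^1(0,\infty)\}$ define $\widehat{Gf}=i\hat f'$ and $I_+f=\hat f(0^+)$, and put $\norm f_Y=\norm f+\norm{Gf}$. Let $\widehat{\Sigma_\eta f}(\xi)=\hat f(\xi+\eta)$ for $\xi,\eta\ge0$. For $f\in Y$, $v\in H^1$ and $\operatorname{Im}z>0$, one checks on the Fourier side that
\begin{equation}\label{eq:G}
\begin{gathered}
 xf=Gf+\tfrac i{2\pi}I_+f,\qquad GT_vf=T_vGf+\tfrac i{2\pi}(I_+f)\Pi v,\\
 (G-z)^{-1}=i\int_0^\infty e^{iz\eta}\Sigma_\eta\,d\eta .
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Section 3]{Ger}; see also \cite[Section 3]{Chen}}]\label{thm:ger}
Let $v\in H^2$ and $q=\Phi^tv$. Let $\cA=G-2tL_v$, with domain $\{f\in L^2_+:e^{it\xi^2}\hat f\in H^1(0,\infty)\}$. There is a unitary operator $W=W_v(t)$ on $L^2_+$, strongly continuous in $t$, such that
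\[
 WL_v=L_qW,\qquad W\Pi v=\Pi q,\qquad W\cA=GW,
\]
and, for $f\in L^2_+$ and $\operatorname{Im}z>0$,
\begin{equation}\label{eq:formula}
 (Wf)(z)=\frac1{2\pi i}I_+\big[(\cA-z)^{-1}f\big].
\end{equation}
\end{theorem}

In the notation of \cite{Ger}, $W=U(t)e^{itL_v^2}$. Comparing \eqref{eq:formula} with its case $t=0$ shows that $I_+W=I_+$ on the domain of $\cA$. We also use the known local errors.

\begin{lemma}[{\cite[Lemmas 3.1 and 4.1]{DHKR}}]\label{lem:local}
Let $\norm{u_0}_{H^5}\le\rho$ and $\tau\le\tau_0(\rho)$. Then $\norm{u_1-\Phi^\tau u_0}\le C(\rho)\tau^{p+1}$, where $p=1$ for \eqref{eq:god} and $p=2$ for \eqref{eq:str}.
\end{lemma}

We can now state the results. In the first two, $u_n$ is defined by either \eqref{eq:god} or \eqref{eq:str}, and $u(t)=\Phi^tu_0$.

\begin{theorem}[Convergence for rough data]\label{thm:rough}
Let $\gamma=1/1300$.

\textup{(i)} There is an absolute constant $\tau_0>0$ such that, if $\tau\le\tau_0$, $\norm{u_0}\le\tau^{-\gamma}$ and $t_n\le\tau^{-\gamma}$, then
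\[
 \norm{u_n-u(t_n)}_{H^{-1}}\le\tau^\gamma .
\]

\textup{(ii)} For every $u_0\in L^2$,
\[
 \lim_{\tau\to0}\ \max_{t_n\le\tau^{-\gamma}}\norm{u_n-u(t_n)}_{L^2}=0 .
\]
If $u_0\in H^s$ with $0<s\le1$, the maximum is at most $C\tau^{\gamma s/(1+2s)}$ for $\tau\le1$, where $C$ depends only on $s$ and $\norm{u_0}_{H^s}$.

\textup{(iii)} Let $u_0\in H^s$ with $-1/2<s<0$, and start the scheme from $1_{\{|D|\le\tau^{-\gamma/2}\}}u_0$. Then $\max_{t_n\le T}\norm{u_n-u(t_n)}_{H^s}\to0$ as $\tau\to0$, for every $T$.
\end{theorem}

\begin{theorem}[Quadratic growth of the error]\label{thm:long}
Let $\norm{u_0}_{H^5}\le R$. Let $p=1$ for Godunov splitting and $p=2$ for Strang splitting. There are positive constants $c,C,\tau_0$, depending only on $R$, with the following property. If $\tau\le\tau_0$ and $t_n\le c\tau^{-1/2}$, then no shock forms in the first $n$ steps, $\norm{u_n}_{H^5}\le C$, and
\begin{equation}\label{eq:long}
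 \norm{u_n-u(t_n)}_{L^2}\le C(1+t_n)^2\tau^p .
\end{equation}
For Godunov splitting, \eqref{eq:long} holds for all $n\ge0$. For Strang splitting it holds for all $n\ge0$ with $(1+t_n)^4$ in place of $(1+t_n)^2$.
\end{theorem}

\begin{theorem}[Uniqueness of weak solutions]\label{thm:uniq}
Let $u:[0,T]\to L^2$ be weakly continuous and solve \eqref{eq:BO} in the sense of tempered distributions. If
\[
 \sup_{a\in\R}\int_0^T\norm{u(t)}^2_{H^{1/2}(a,a+1)}\,dt<\infty,
\]
then $u(t)=\Phi^tu_0$ on $[0,T]$.
\end{theorem}

\begin{remark}
We have not tried to optimize $\gamma$. The norm in Theorem~\ref{thm:rough}\,\textup{(i)} cannot be replaced by $L^2$. Indeed, let $u_0=\lambda^{1/2}f(\lambda x)$ with $f\in C_c^\infty$. Then $\norm{\Phi_B^\tau u_0}^2\le\norm{u_0}_{L^1}\norm{\Phi^\tau_Bu_0}_{L^\infty}\to0$ as $\lambda\to\infty$, by Lemma~\ref{lem:burgers}. Our proofs use the escape of high frequencies to infinity, and they do not cover the periodic problem.
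\end{remark}

We turn to the two substeps. For $f\in L^2$, the entropy solution is given by the Lax--Oleinik formula
\[
 \Phi_B^tf(x)=\partial_x\min_{y}\Big(\int_0^yf+\frac{(x-y)^2}{4t}\Big).
\]

\begin{lemma}\label{lem:burgers}
Let $f\in L^2$ and $w(t)=\Phi_B^tf$.

\textup{(i)} The function $w$ is a weak solution, weakly continuous in $L^2$, with $\norm{w(t)}\le\norm f$ and $\norm{w(t)}_{L^\infty}\le Ct^{-1/3}\norm f^{2/3}$.

\textup{(ii)} If $\psi\ge0$ and $\psi'\in L^1\cap L^\infty$, then
$\int\psi w(t)^2\le\int\psi f^2+\frac43\int_0^t\!\int\psi'w^3$.

\textup{(iii)} If $\norm f_{H^5}\le\rho$ and $t\le\tau_0(\rho)$, then $w$ is classical and $\norm{w(t)}_{H^5}\le2\rho$.
\end{lemma}

\begin{proof}
Part (iii) is the usual energy estimate. For $f\in C_c^\infty$, the entropy inequality and Oleinik's bound $w_x\le1/(2t)$ are classical \cite{Daf}. By the latter, $|w(t)|\ge|w(x,t)|/2$ on an interval of length $t|w(x,t)|$, which gives the $L^\infty$ bound. Now approximate $f\in L^2$ by such functions. The minima in the Lax--Oleinik formula converge locally uniformly, and they are uniformly semiconcave for fixed $t>0$. So their derivatives converge almost everywhere. Parts (i) and (ii) pass to the limit by Fatou's lemma and dominated convergence.
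\end{proof}

For $N\ge1$ let
\[
 \mu_N(\xi)=\min(|\xi|,N),\qquad\omega_N(\xi)=2\int_0^\xi\mu_N,\qquad
 \norm f_N^2=\norm f^2+\norm{\mu_N(D)^{1/2}f}^2 .
\]
By Plancherel's theorem, uniformly in $N$,
\begin{equation}\label{eq:double}
 \norm f_N^2\simeq\norm f^2+\iint\frac{|f(x)-f(y)|^2}{|x-y|^2+N^{-2}}\,dx\,dy .
\end{equation}
Hence multiplication by a bounded Lipschitz function, and composition with a bi-Lipschitz map, are bounded in this norm uniformly in $N$. Taylor's formula and Young's inequality on the Fourier side give the operator bounds
\begin{equation}\label{eq:comm}
\begin{aligned}
 \norm{[b,\zeta(D)]}_{L^2\to L^2}&\le C\norm{\zeta'}_{L^\infty}\norm{\widehat{b'}}_{L^1},\\
 \norm{[b,i\zeta(D)]+\zeta'(D)b'}_{L^2\to L^2}&\le C\norm{\zeta''}_{L^\infty}\norm{\widehat{b''}}_{L^1}.
\end{aligned}
\end{equation}
We use the weights $\theta_a=\sech(x-a)$ and $\Theta_a=1+\tanh(x-a)$, so that $\Theta_a'=\theta_a^2$. All estimates are uniform in $a$, and we usually omit this index.

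\begin{lemma}\label{lem:linear}
Let $1\le N\le1/\tau$, and let $f\in L^2$ be real.

\textup{(i)} If $|\sigma|\le\tau$, then $\norm{\theta e^{i\sigma\omega_N(D)}f}_N\le C(\norm{\theta f}_N+\norm f)$.

\textup{(ii)} There is an absolute constant $c_0>0$ such that $g=e^{\tau A}f$ satisfies
\[
 \int\Theta g^2+c_0\tau\norm{\theta g}_N^2\le\int\Theta f^2+C\tau\norm f^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $f\in H^\infty$. Let $y=\theta e^{i\sigma\omega_N(D)}f$. By \eqref{eq:comm},
\[
 \partial_\sigma y=i\omega_N(D)y-2\mu_N(D)\big((\theta'/\theta)y\big)+r,\qquad\norm r\le C\norm f .
\]
The function $\theta'/\theta$ is bounded and Lipschitz. So the last two terms have $\norm{\cdot}_N$ norm at most $CN\norm y_N+CN^{1/2}\norm f$, and Gronwall's inequality gives (i).

Next let $\omega$ be real and odd with $|\omega''|\le2$, and put $f_\sigma=e^{i\sigma\omega(D)}f$. Both bounds in \eqref{eq:comm} together give
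\begin{equation}\label{eq:mono}
 \frac d{d\sigma}\int\Theta f_\sigma^2=\ip{[\Theta,i\omega(D)]f_\sigma}{f_\sigma}
 \le-\ip{\omega'(D)\theta f_\sigma}{\theta f_\sigma}+C\norm f^2 .
\end{equation}
Write $\xi|\xi|=\tilde\omega+\omega_N$, and note that $\tilde\omega'\ge0$. Integrate \eqref{eq:mono} for a time $\tau$ with $\omega=\tilde\omega$, and then for a time $\tau$ with $\omega=\omega_N$. The result is
\[
 \int\Theta g^2+2\int_0^\tau\norm{\mu_N(D)^{1/2}\theta e^{-i\sigma\omega_N(D)}g}^2\,d\sigma\le\int\Theta f^2+C\tau\norm f^2 .
\]
By (i), the integrand is at least $c\norm{\theta g}_N^2-C\norm f^2$. This proves (ii).
\end{proof}

\section{Stability of the exact flow}\label{sec:stab}

In this section $v_1,v_2\in H^2$ and $t\ge0$, and we write $q_j=\Phi^tv_j$ and $W_j=W_{v_j}(t)$. We shall use the elementary bound
\begin{equation}\label{eq:shift}
 \norm{\Sigma_\eta f}_{H^r}\le\jb\eta^{-2}\norm f_{H^{r+2}},\qquad r\ge0 .
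\end{equation}
By \eqref{eq:equiv} and Theorem~\ref{thm:ger}, the operators $W_j^*$ are bounded on $H^1_+$ uniformly in $t$.

\begin{lemma}\label{lem:diff}
For $f\in L^2_+$ and $\varphi\in H^2_+$,
\begin{equation}\label{eq:diff}
 \ip{(W_1-W_2)f}\varphi=-2it\int_0^\infty\ip{(v_1-v_2)W_2^*\Sigma_\eta W_2f}{W_1^*\Sigma_\eta\varphi}\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:formula}, the resolvent identity, and \eqref{eq:G} give
\begin{align*}
 ((W_1-W_2)f)(z)&=-2t\big(W_1T_{v_1-v_2}W_2^*(G-z)^{-1}W_2f\big)(z)\\
 &=-2it\int_0^\infty\big(\Sigma_\eta^*W_1T_{v_1-v_2}W_2^*\Sigma_\eta W_2f\big)(z)\,d\eta,
\end{align*}
because $\Sigma_\eta^*$ is multiplication by $e^{i\eta x}$. Put $z=x+iy$, pair with $\varphi$, and let $y\to0$ using \eqref{eq:shift}.
\end{proof}

For smooth data we use the energy
\[
 \cE(v)=\sum_{j=0}^5\norm{L_v^j\Pi v}^2,\qquad v\in H^5,
\]
which is conserved by Theorem~\ref{thm:ger}. It is bounded on bounded subsets of $H^5$. Conversely, a bound on $\cE(v)$ implies a bound on $\norm v_{H^5}$. Indeed, it bounds $\norm v_{H^1}$ by \eqref{eq:equiv}, and for $j\ge1$ the difference $L_v^{j+1}\Pi v-D^{j+1}\Pi v$ is bounded in $L^2$ in terms of $\norm v_{H^j}$.

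For rough data we use the gauge variable of \cite{KLV},
\[
 m_\kappa[v]=(L_v+\kappa)^{-1}\Pi v,\qquad m[v]=m_1[v].
\]
Let $Z=\{f\in Y:f,Gf\in H^1_+\}$, with norm $\norm f_{H^1}+\norm{Gf}_{H^1}$. The operator $D+1$ is an isomorphism $H^1_+\to L^2_+$ and $Z\to Y$. By \eqref{eq:G}, $T_v$ has norm at most $C\norm v$ between the same pairs of spaces. So we can fix $\eps_0\in(0,1)$ such that $L_v+1$ is an isomorphism in both cases, with absolute bounds, whenever $\norm v<\eps_0$. We call such $v$ \emph{small}. For small $v_1,v_2$,
\begin{equation}\label{eq:mdiff}
 m[v_1]-m[v_2]=(L_{v_1}+1)^{-1}\Pi\big((v_1-v_2)(1+m[v_2])\big),
\end{equation}
and $m[q_j]=W_jm[v_j]$.

The scaling $v^\kappa(x)=\kappa^{-1}v(x/\kappa)$, with time multiplied by $\kappa^2$, preserves \eqref{eq:BO} and both schemes. It satisfies $\norm{v^\kappa}=\kappa^{-1/2}\norm v$ and $m[v^\kappa](x)=m_\kappa[v](x/\kappa)$. Thus, for $\kappa>\max(1,\eps_0^{-2}\norm v^2)$,
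\begin{equation}\label{eq:mk}
 \norm{(L_v+\kappa)^{-1}}_{L^2\to L^2}\le C/\kappa,\qquad
 \norm{Dm_\kappa[v]}+\kappa\norm{m_\kappa[v]}\le C\norm v .
\end{equation}
Moreover $\Pi v-\kappa m_\kappa[v]=Dm_\kappa[v]-\Pi(vm_\kappa[v])$ and $L^1\subset H^{-1}$. Together with $|1-e^{-\xi/\kappa}|\le\xi/\kappa$, this gives
\begin{equation}\label{eq:recover}
 \norm{\Pi v-\kappa e^{-D/\kappa}m_\kappa[v]}_{H^{-1}}\le C\kappa^{-1}(\norm v+\norm v^2).
\end{equation}

\begin{lemma}\label{lem:lip}
\textup{(i)} If $\norm{v_1}_{H^5},\norm{v_2}_{H^5}\le\rho$, then
\[
 \norm{\Phi^tv_1-\Phi^tv_2}\le C(\rho)(1+t)\norm{v_1-v_2}.
\]

\textup{(ii)} If $v_1,v_2\in L^2$ are small, then
\[
 \norm{m[\Phi^tv_1]-m[\Phi^tv_2]}_{H^{-3}}\le C(1+t)\norm{v_1-v_2}_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
(i) We have $\Pi(q_1-q_2)=W_1\Pi(v_1-v_2)+(W_1-W_2)\Pi v_2$. By \eqref{eq:diff}, the norm of the last term is at most
\[
 2t\norm{v_1-v_2}\int_0^\infty\norm{W_2^*\Sigma_\eta\Pi q_2}_{L^\infty}\,d\eta
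 \le Ct\norm{v_1-v_2}\,\norm{q_2}_{H^3}.
\]
The conservation of $\cE$ bounds $\norm{q_2}_{H^3}$ uniformly in $t$.

(ii) By continuity we may take $v_j\in H^2$. From \eqref{eq:diff} and \eqref{eq:mdiff} we get $\ip{m[q_1]-m[q_2]}\varphi=\int(v_1-v_2)\phi\,dx$, where
\begin{equation}\label{eq:phi0}
 \phi=(1+m[v_2])\,\overline{(L_{v_1}+1)^{-1}W_1^*\varphi}
 -2it\int_0^\infty(W_2^*\Sigma_\eta m[q_2])\,\overline{W_1^*\Sigma_\eta\varphi}\,d\eta .
\end{equation}
Since $H^1$ is an algebra, \eqref{eq:shift} gives $\norm\phi_{H^1}\le C(1+t)\norm\varphi_{H^3}$.
\end{proof}

Let $k_z\in L^2_+$ be defined by $\hat k_z(\xi)=e^{-i\bar z\xi}$ for $\xi>0$. Then $\ip f{k_z}=f(z)$ and $\Sigma_\eta k_z=e^{-i\bar z\eta}k_z$. Taking $\varphi=k_z$ in \eqref{eq:phi0}, we obtain for small $v_1,v_2\in H^2$
\begin{equation}\label{eq:phi}
 m[q_1](z)-m[q_2](z)=\int(v_1-v_2)\phi\,dx,\qquad\phi=(1+m[v_2])\bar b-2tg\bar h,
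\end{equation}
where
\[
 h=W_1^*k_z,\qquad b=(L_{v_1}+1)^{-1}h,\qquad g=W_2^*(G-z)^{-1}m[q_2].
\]
Note that $g=(G-2tL_{v_2}-z)^{-1}m[v_2]$. The functions $h,b,g,m[v_2]$ are bounded in $H^1$. They depend continuously in $L^2$ on $(t,v_1,v_2)\in[0,\infty)\times H^2\times H^2$, by \eqref{eq:diff}, the resolvent identity, and the strong continuity of $W$. So $\phi$ is continuous with values in $L^2$.

We write $\phi_{t,v,z}$ for the function $\phi$ when $v_1=v_2=v$. It is the gradient of $v\mapsto m[\Phi^tv](z)$. The next lemma shows that it is localized near $\operatorname{Re}z$.

\begin{lemma}\label{lem:kernel}
Let $v\in H^2$ be small, $t>0$, and $a\in\R$. Then $\jb{x-a}\,\partial_x\phi_{t,v,a+i}=\psi_1+\psi_2$, where
\[
 \norm{\psi_1}_{L^\infty}\le C(1+t)^2,\qquad\norm{\psi_2}_{L^6}\le C(1+t)^2\norm v_{L^6}.
\]
\end{lemma}

\begin{proof}
By translation we may take $a=0$. Put $q=\Phi^tv$ and $W=W_v(t)$.

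First let $\beta\in Y$ and $f=W^*\beta$. Then $f$ lies in the domain of $\cA$. As in \eqref{eq:G},
\begin{equation}\label{eq:ode}
 xf-2tDf=W^*G\beta-2tT_vf+\tfrac i{2\pi}I_+\beta .
\end{equation}
In particular $f\in H^1_{\rm loc}$, and $t\,\partial_x|f|^2=\operatorname{Im}\big(\bar f(xf-2tDf)\big)$. Integration over unit intervals gives
\[
 t\norm f_{L^\infty}^2\le C(1+t)\norm\beta_Y^2+2t\norm\beta\,\norm{T_vf}.
\]
The right side is finite because $v$ is bounded. Since $\norm{T_vf}\le\norm f_{L^\infty}$, we conclude that
\begin{equation}\label{eq:Linf}
 \norm{W^*\beta}_{L^\infty}\le C(1+t^{-1/2})\norm\beta_Y .
\end{equation}

Now let $\beta\in Z$. Then $L_vf=W^*L_q\beta$ with $\norm{L_q\beta}_Y\le C\norm\beta_Z$. Also, \eqref{eq:ode} reads $xf=W^*G\beta+2tL_vf+\frac i{2\pi}I_+\beta$, and $W^*G\beta$ is bounded in $H^1$. Therefore \eqref{eq:Linf} yields
\begin{equation}\label{eq:decay}
 \norm f_{H^1}\le C\norm\beta_Z,\qquad
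 \norm{\jb xf}_{L^\infty}+t\norm{L_vf}_{L^\infty}\le C(1+t)\norm\beta_Z .
\end{equation}
This applies to $h$, $b$ and $g$, which correspond to $\beta=k_i$, $(L_q+1)^{-1}k_i$ and $(G-i)^{-1}m[q]$. The first two are bounded in $Z$ by the choice of $\eps_0$. The third is bounded in $H^1$ by \eqref{eq:G}, and so is $G\beta=m[q]+i\beta$.

Finally, with $m=m[v]$,
\[
 D\phi=(Dm)\bar b-(1+m)\overline{Db}-2t\big((Dg)\bar h-g\overline{Dh}\big).
\]
Here
\begin{align*}
 Dm&=\Pi(v(1+m))-m,& Db&=\Pi(vb)+h-b,\\
 Dg&=\Pi(vg)+L_vg,& Dh&=\Pi(vh)+L_vh .
\end{align*}
We place the weight $\jb x$ on the undifferentiated factor $b$, $h$ or $g$. In the term $(1+m)\overline{Db}$ we use instead the decay of $h-b$ and the identity $x\Pi(vb)=\Pi(v\,xb)+\frac i{2\pi}\int vb$. The lemma follows from \eqref{eq:decay} and the bound $\norm{\Pi(vf)}_{L^6}\le C\norm v_{L^6}\norm f_{L^\infty}$.
\end{proof}

We can now prove a stability estimate that covers both the splitting scheme and weak solutions.

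\begin{proposition}\label{prop:stab}
Let $t_*>0$, $T=1+t_*$, $K\ge T$, $M\ge4$ and $\tau\ge0$. Let $\sigma:[0,t_*]\to[0,\tau]$ and $w:[0,t_*]\to L^2$ be measurable, with $\sup_t\norm{w(t)}<\eps_0$. Assume that $u_\tau(t)=e^{\sigma(t)A}w(t)$ is weakly continuous and satisfies
\begin{equation}\label{eq:approx}
 \partial_tu_\tau=Au_\tau-e^{\sigma(t)A}(w^2)_x .
\end{equation}
Assume also that, for all $a\in\R$ and $|y|\le2/M$,
\begin{equation}\label{eq:kato}
 \int_0^{t_*}\!\int_a^{a+1}|w(x+y,t)-w(x,t)|^2\,dx\,dt\le K/M .
\end{equation}
Then
\[
 \big\lVert e^{-D}\big(m[u_\tau(t_*)]-m[\Phi^{t_*}u_\tau(0)]\big)\big\rVert\le CT^2\big(KM^{-1/13}+\tau M^{5/2}\big).
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Put $\chi_M=M\chi(M\,\cdot)$ and $v=\chi_M*u_\tau$. Then $v$ is small, and it is Lipschitz in $t$ with values in every $H^r$. It solves
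\[
 v_t=Av+B(v)-\partial_x(R_0+R_1),
\]
where
\begin{align*}
 R_0&=\chi_M*(w^2)-(\chi_M*w)^2,\\
 R_1&=(e^{\sigma A}-1)\chi_M*(w^2)+(\chi_M*w)^2-v^2 .
\end{align*}
Young's inequality gives $\norm{R_1}\le C\tau M^{5/2}$ and $\norm{v_t-Av}\le CM^{3/2}$. We apply the Strichartz estimate $\norm{e^{tA}f}_{L^6(\R^2)}\le C\norm f$ on time intervals of length $M^{-3/2}$ and obtain $\int_0^{t_*}\norm v_{L^6}^6\,dt\le CTM^{3/2}$. So $\lambda(t)=1+\norm{v(t)}_{L^6}$ satisfies
\begin{equation}\label{eq:lambda}
 \int_0^{t_*}\lambda^2\,dt\le CTM^{1/2}.
\end{equation}

Next, put
\[
 e_j(t)=M\int_{|y|\le2/M}\int_{j-1}^{j+2}|w(x+y,t)-w(x,t)|^2\,dx\,dy .
\]
Then $\sum_je_j\le C$, and $\int_0^{t_*}e_j\,dt\le CK/M$ by \eqref{eq:kato}. From
\[
 R_0(x)=\frac12\iint\chi_M(y)\chi_M(y')\,|w(x-y)-w(x-y')|^2\,dy\,dy'
\]
we get $\norm{R_0}_{L^1(I_j)}\le Ce_j$ and $\norm{R_0}_{L^\infty(I_j)}\le CMe_j$. Hence
\begin{equation}\label{eq:R0}
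 \norm{R_0}_{L^{6/5}(I_j)}\le CM^{1/6}e_j .
\end{equation}

Let $z=a+i$. The increment of $t\mapsto m[\Phi^{t_*-t}v(t)](z)$ over $[t,t+\delta]$ is given by \eqref{eq:phi}, at time $t_*-t-\delta$, with $v_1=v(t+\delta)$ and $v_2=\Phi^\delta v(t)$. This function is therefore Lipschitz, and the continuity of $\phi$ identifies its derivative almost everywhere. With $\phi=\phi_{t_*-t,v(t),z}$ we find
\begin{equation}\label{eq:duhamel}
 m[v(t_*)](z)-m[\Phi^{t_*}v(0)](z)=\int_0^{t_*}\!\int\big(\phi_xR_0-\phi\,\partial_xR_1\big)\,dx\,dt .
\end{equation}
We estimate the right side in $L^2(da)$.

Apply Lemma~\ref{lem:lip}\,(ii) to difference quotients and use Fatou's lemma. This shows that $\int\phi\,\partial_xR_1\,dx$ has $L^2(da)$ norm at most $CT\norm{R_1}$. So $R_1$ contributes at most $CT^2\tau M^{5/2}$.

For $a\in I_l$, Lemma~\ref{lem:kernel} and \eqref{eq:R0} bound the contribution of $R_0$ by
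\[
 CT^2M^{1/6}\sum_j\frac{S_j}{1+|l-j|},\qquad S_j=\int_0^{t_*}\lambda e_j\,dt .
\]
By the Cauchy--Schwarz inequality, $S_j^2\le CKM^{-1}\int\lambda^2e_j\,dt$. With \eqref{eq:lambda} and $K\ge T$, this gives
\[
 \norm S_{\ell^2}\le CKM^{-1/4},\qquad\norm S_{\ell^1}\le CKM^{1/4}.
\]
Split the sum at $|l-j|=M$. Its $\ell^2$ norm in $l$ is then at most
\[
 C\log M\,\norm S_{\ell^2}+CM^{-1/2}\norm S_{\ell^1}\le CKM^{-1/4}\log M .
\]
So $R_0$ contributes at most $CT^2KM^{-1/12}\log M\le CT^2KM^{-1/13}$.

Finally, $\norm{v-u_\tau}_{H^{-1}}\le C/M$. By Lemma~\ref{lem:lip}\,(ii), replacing $v$ by $u_\tau$ on the left of \eqref{eq:duhamel} costs at most $CT/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Fix a large $\kappa$, so that the rescaled solution is small. It satisfies \eqref{eq:approx} with $\tau=0$. It also satisfies \eqref{eq:kato} for all large $M$, with $K$ independent of $M$. Letting $M\to\infty$ in Proposition~\ref{prop:stab} gives $e^{-D/\kappa}m_\kappa[u(t)]=e^{-D/\kappa}m_\kappa[\Phi^tu_0]$. Now let $\kappa\to\infty$ and use \eqref{eq:recover}.
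\end{proof}

\section{Godunov splitting}\label{sec:god}

In this section $u_n$ is defined by \eqref{eq:god}. For $t=t_n+s$ with $0\le s<\tau$, put
\[
 w(t)=\Phi_B^s(u_n),\qquad u_\tau(t)=e^{sA}w(t).
\]
Then $u_\tau(t_n)=u_n$, the function $u_\tau$ is weakly continuous, and \eqref{eq:approx} holds with $\sigma(t)=s$.

\subsection{Rough data}
We first show that the scheme has a local smoothing effect.

\begin{lemma}\label{lem:smooth}
There is an absolute constant $\tau_0>0$ such that, if $\norm{u_0}\le1$, $\tau\le\tau_0$ and $N=\tau^{-2/5}$, then
\[
 \sup_a\int_0^{t_n}\norm{\theta_aw(t)}_N^2\,dt\le C(1+t_n),\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
Consider one Burgers step, and write $w=\Phi_B^su_n$ with $0<s\le\tau$. We have $\norm w\le1$ and $\norm w_{L^\infty}\le Cs^{-1/3}$. With $\nu(\xi)=(N-|\xi|)_+$,
\[
 \norm{\theta w}_N^2=(N+1)\norm{\theta w}^2-\ip{\nu(D)\theta w}{\theta w}.
\]
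Lemma~\ref{lem:burgers}\,(ii) gives $\norm{\theta w}^2\le\norm{\theta u_n}^2+C\tau^{2/3}$. The weak form of Burgers' equation and Bernstein's inequality give
\[
 \Big|\frac d{ds}\ip{\nu(D)\theta w}{\theta w}\Big|=2\Big|\int w^2\big(\theta\,\nu(D)\theta w\big)_x\,dx\Big|\le CN^{5/2}.
\]
Since $N\tau^{2/3}\le1$ and $\tau N^{5/2}=1$, it follows that
\begin{equation}\label{eq:step}
 \norm{\theta w}_N^2\le\norm{\theta u_n}_N^2+C .
\end{equation}

Now write $\theta w=y_1+y_2$, where $y_1$ contains the frequencies $|\xi|\le N$. The embedding $\dot H^{1/4}\subset L^4$ gives $\norm{y_1}_{L^4}^2\le C\norm{\theta w}_N$. Hence
\[
 \int\theta^2|w|^3\le2\norm{y_1}_{L^4}^2\norm w+2\norm{y_2}^2\norm w_{L^\infty}
 \le C\norm{\theta w}_N+Cs^{-1/3}N^{-1}\norm{\theta w}_N^2 .
\]
Note that $\tau^{-1/3}N^{-1}=\tau^{1/15}$. So for small $\tau$, Lemma~\ref{lem:burgers}\,(ii) and \eqref{eq:step} yield
\[
 \int\Theta(\Phi_B^\tau u_n)^2\le\int\Theta u_n^2+\frac{c_0\tau}2\norm{\theta u_n}_N^2+C\tau .
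\]
Combining this with Lemma~\ref{lem:linear}\,(ii), we get
\[
 \int\Theta u_{n+1}^2+c_0\tau\norm{\theta u_{n+1}}_N^2\le\int\Theta u_n^2+\frac{c_0\tau}2\norm{\theta u_n}_N^2+C\tau .
\]
Sum over the steps, and use $\tau\norm{\theta u_0}_N^2\le2$. The lemma then follows from \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough} for Godunov splitting]
Suppose first that $u_0$ is small. Put $M=\tau^{-1/3}$, so that $M\le N=\tau^{-2/5}$. For $|y|\le2/M$ we have $|e^{iy\xi}-1|^2\le C\mu_N(\xi)/M$, and therefore
\[
 \int_a^{a+1}|w(x+y)-w(x)|^2\,dx\le CM^{-1}\norm{\theta_aw}_N^2 .
\]
By Lemma~\ref{lem:smooth}, \eqref{eq:kato} holds with $K=C(1+t_n)$. Proposition~\ref{prop:stab} now gives, for $\tau\le\tau_0$,
\begin{equation}\label{eq:norm}
 \big\lVert e^{-D}\big(m[u_n]-m[u(t_n)]\big)\big\rVert\le C(1+t_n)^3\tau^{1/39}.
\end{equation}

(i) Take $\kappa=\tau^{-4\gamma}$. If $\tau$ is small, then $u_0^\kappa$ is small, and \eqref{eq:norm} applies with step $\kappa^2\tau$. Undoing the scaling, we find
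\[
 \kappa\big\lVert e^{-D/\kappa}\big(m_\kappa[u_n]-m_\kappa[u(t_n)]\big)\big\rVert
 \le C\kappa^7(1+t_n)^3\tau^{1/39}\le C\tau^{1/39-31\gamma}.
\]
Since $33\gamma<1/39$, this and \eqref{eq:recover} give $\norm{u_n-u(t_n)}_{H^{-1}}\le C\tau^{2\gamma}$. Part (i) follows after decreasing $\tau_0$.

(ii) The constants may now depend on $\norm{u_0}$. For large $\kappa$ put
\[
 \delta(\kappa)=\norm{\Pi u(t)-\kappa m_\kappa[u(t)]}=\norm{L_{u(t)}(L_{u(t)}+\kappa)^{-1}\Pi u(t)}.
\]
This is independent of $t$, by Theorem~\ref{thm:ger} for $H^2$ data and by continuity in general. Evaluating it at $t=0$ and using \eqref{eq:equiv} and \eqref{eq:mk}, we get
\[
 \delta(\kappa)\le C\norm{1_{\{|D|>\kappa\}}u_0}+C\kappa^{-1}\norm{1_{\{|D|\le\kappa\}}u_0}_{H^1}.
\]
Thus $\delta(\kappa)\to0$ as $\kappa\to\infty$, and $\delta(\kappa)\le C\kappa^{-s}\norm{u_0}_{H^s}$ for $0<s\le1$.

Let $e=u_n-u(t_n)$. Since $\norm{u_n}\le\norm{u(t_n)}$, we have $\norm e^2\le-2\ip e{u(t_n)}$. Write $u(t_n)$ as $2\operatorname{Re}\kappa m_\kappa[u(t_n)]$ plus a remainder. The first term has $H^1$ norm at most $C\kappa$, and the remainder has $L^2$ norm at most $2\delta(\kappa)$. By (i), $\norm e^2\le C\kappa\tau^\gamma+C\delta(\kappa)\norm e$, so that
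\[
 \norm e\le C(\kappa\tau^\gamma)^{1/2}+C\delta(\kappa).
\]
Letting $\tau\to0$ and then $\kappa\to\infty$ proves the convergence. The choice $\kappa=\tau^{-\gamma/(1+2s)}$ gives the rate for small $\tau$. For the remaining $\tau$ the bound $\norm e\le2\norm{u_0}$ suffices.

(iii) Let $v_0$ be the truncated datum, so that $\norm{v_0}\le C\tau^{-\gamma|s|/2}$. Interpolation between (i) and the $L^2$ bound gives $\norm{u_n-\Phi^{t_n}v_0}_{H^s}\le C\tau^{\gamma|s|/2}$. By Theorem~\ref{thm:wp}, $\Phi^tv_0\to u(t)$ in $H^s$, uniformly on $[0,T]$.
\end{proof}

\subsection{Smooth data}
Here the task is to show that $\cE$ is almost conserved by the scheme, with no loss of derivatives. From now on $N=1/\tau$ and $\mu=\mu_N$, so that $\tau\mu(\xi)=\min(\tau|\xi|,1)$. We write
\[
 \cE(v)=\tfrac12\norm{\partial_x^5v}^2+\cE_1(v).
\]

\begin{lemma}\label{lem:dE}
Let $v,F\in H^5$ with $\norm v_{H^5}\le\rho$. Then $|d\cE_1(v)[F]|\le C\norm F_{H^4}$, and
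\[
 |d\cE_1(v)[F]|\le C\norm F_{H^3}+C\big(1+\norm{\Pi v\cdot\mu(D)\Pi\partial_x^5v}\big)\norm{\mu(D)^{-1}\partial_x^4F},
\]
where $C=C(\rho)$.
\end{lemma}

\begin{proof}
Write $v_+=\Pi v$ and $F_+=\Pi F$. For $j\le4$, the function $L_v^jv_+$ is bounded in $H^1$, and its derivative in the direction $F$ has $H^{-1}$ norm at most $C\norm F_{H^3}$. These terms of $\cE_1$ therefore contribute at most $C\norm F_{H^3}$.

For $j=5$, Leibniz' rule gives $L_v^5v_+=D^5v_++X$, where
\[
 X=-\Pi\big(5vD^4v_++v_+D^4v\big)+X_0 .
\]
Here $X_0$ is a sum of iterated products and projections in which no factor carries more than three derivatives. Since $H^2$ is an algebra,
\begin{align*}
 DX&=-\Pi\big(5vD^5v_++v_+D^5v\big)+O_{H^1}(1),\\
 dX[F]&=-\Pi\big(5vD^4F_++v_+D^4F\big)+O_{L^2}(\norm F_{H^3}).
\end{align*}
In particular $\norm X_{H^1}\le C$ and $\norm{dX[F]}_{H^{-1}}\le C\norm F_{H^3}$. The remaining part of $d\cE_1(v)[F]$ is
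\[
 2\operatorname{Re}\big(\ip{D^4F_+}{DX}+\ip{D^5v_+}{dX[F]}+\ip X{dX[F]}\big).
\]
Up to $O(\norm F_{H^3})$, it is bounded by a finite sum of terms $C|\ip{by}{D^4F}|$ and $C|\ip{by}{D^4F_+}|$. In these terms $b$ is $v_+$ or its conjugate, and $y$ is $D^5v_+$ or its conjugate. The first bound follows at once. The second follows because $\norm{\mu(D)(by)}\le\norm{b\,\mu(D)y}+C$ by \eqref{eq:comm}.
\end{proof}

\begin{lemma}\label{lem:energy}
Suppose that $\norm{u_n}_{H^5}\le\rho$ for $n_0\le n<n_1$, where $t_{n_1}-t_{n_0}\le1$. If $\tau\le\tau_0(\rho)$, then
\[
 |\cE(u_{n_1})-\cE(u_{n_0})|\le C(\rho)\tau^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J=[t_{n_0},t_{n_1})$. By Lemma~\ref{lem:burgers}\,(iii), $w$ and $u_\tau$ are bounded in $H^5$ on $J$. Fix an even function $P_0\in C_c^\infty(-1,1)$ with $0\le P_0\le1$ and $P_0=1$ near $0$. Put
\[
 P=P_0(D/N),\qquad f=\partial_x^5w,\qquad v=Pu_\tau=e^{sA}Pw=e^{is\omega_N(D)}Pw .
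\]
Note that $\norm{w-u_\tau}_{H^3}+\norm{v-u_\tau}_{H^3}\le C\tau$.

\emph{Step 1: Local smoothing.} During a Burgers step, both $f$ and $\theta f$ solve equations of the form $y_t+2wy_x=O_{L^2}(1)$. So $\int\Theta f^2$ increases by at most $C\tau$ in each such step. Lemma~\ref{lem:linear}\,(ii) then gives
\[
 \sum_{n_0\le n<n_1}\tau\norm{\theta\partial_x^5u_n}_N^2\le C .
\]
Integration along characteristics and \eqref{eq:double} show that $\norm{\theta f(t_n+s)}_N\le C\norm{\theta\partial_x^5u_n}_N+C$. Hence $\int_J\norm{\theta_jf}_N^2\,dt\le C$ for every integer $j$.

Let $\alpha_j=\sup_{t\in J}\norm{\Pi u_\tau(t)}_{H^3(I_j)}$. Since $\partial_tu_\tau$ is bounded in $H^3$, we have $\sum_j\alpha_j^2\le C$. Therefore
\begin{equation}\label{eq:Q}
 Q(t)=\Big(1+\sum_j\alpha_j^2\norm{\theta_jf(t)}_N^2\Big)^{1/2}\quad\text{satisfies}\quad\int_JQ\,dt\le C .
\end{equation}
Let $b$ be one of $\Pi v$, $w_x$, $w_{xx}$. Let $\zeta$ be a Lipschitz symbol with $|\zeta|\le C\mu$ and $|\zeta'|\le C$, and let $0\le\sigma\le\tau$. We claim that
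\begin{equation}\label{eq:bil}
 \norm{b\,\zeta(D)e^{i\sigma\omega_N(D)}f}\le C\tau^{-1/2}Q .
\end{equation}
Indeed, $\norm b_{L^\infty(I_j)}\le C\alpha_j+C\tau$, and the term $C\tau$ contributes at most $C\tau N=C$. Moreover, \eqref{eq:comm} and Lemma~\ref{lem:linear}\,(i) give
\[
 \norm{\theta_j\zeta(D)e^{i\sigma\omega_N(D)}f}\le CN^{1/2}\big(\norm{\theta_jf}_N+1\big).
\]
Squaring, multiplying by $\alpha_j^2$, and summing over $j$ proves \eqref{eq:bil}.

\emph{Step 2: A truncated energy.} Put $\cE_N(u)=\frac12\norm{\partial_x^5u}^2+\cE_1(Pu)$. By Lemma~\ref{lem:dE}, $|\cE_N-\cE|\le C\tau$ on bounded subsets of $H^5$. In view of \eqref{eq:Q}, it suffices to prove
\begin{equation}\label{eq:goal}
 \Big|\frac d{dt}\cE_N(u_\tau)\Big|\le C\tau^{1/2}Q .
\end{equation}
Let $\cC(u)=\ip{\partial_x^5u}{\partial_x^5B(u)}$. After an integration by parts,
\[
 \cC(u)=-11\int u_x(\partial_x^5u)^2\,dx+\cC_1(u),
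\]
where $\cC_1$ is a linear combination of $\int\partial_x^2u\,\partial_x^4u\,\partial_x^5u$ and $\int(\partial_x^3u)^2\partial_x^5u$. This form of $\cC$ makes sense on $H^5$. The function $v$ solves $v_t=Av+B(v)+F_1+F_2$, with
\[
 F_1=e^{sA}B(Pw)-B(v),\qquad F_2=e^{sA}\big(PB(w)-B(Pw)\big).
\]
Since the exact flow conserves $\cE$, we have $d\cE_1(v)[Av+B(v)]=-\cC(v)$. Also $\norm{\partial_x^5u_\tau}=\norm{\partial_x^5w}$. Thus
\begin{equation}\label{eq:dEN}
 \frac d{dt}\cE_N(u_\tau)=\cC(w)-\cC(v)+d\cE_1(v)[F_1+F_2].
\end{equation}

\emph{Step 3: The forcing terms.} Let $\xi=\xi_1+\xi_2$ with $|\xi_2|\le|\xi_1|$, and put $\Omega=\xi|\xi|-\xi_1|\xi_1|-\xi_2|\xi_2|$. Then $|\Omega|$ is twice the product of the two smallest of $|\xi|,|\xi_1|,|\xi_2|$. Consequently
\[
 |e^{is\Omega}-1|\le2\tau\mu(\xi)\jb{\xi_2}.
\]
Furthermore,
\[
 |P_0(\xi/N)-P_0(\xi_1/N)P_0(\xi_2/N)|\le C\tau|\xi_2| .
\]
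Up to the factor $\xi$, these are the symbols of the quadratic expressions $F_1$ and $F_2$. Young's inequality therefore gives
\[
 \norm{F_1}_{H^3}+\norm{\mu(D)^{-1}\partial_x^4F_1}+\norm{F_2}_{H^4}\le C\tau .
\]
We apply Lemma~\ref{lem:dE}, and \eqref{eq:bil} with $\zeta=1_{\{\xi>0\}}\mu P_0(\xi/N)$. This shows that the last term in \eqref{eq:dEN} is at most $C\tau^{1/2}Q$.

\emph{Step 4: The cubic terms.} Consider three frequencies $\xi_l$ that sum to zero, and let $\xi_{\min}$ and $\xi_{\max}$ be their smallest and largest absolute values. The symbol of $\cC_1$ is $O(\xi_{\min}^2\xi_{\max}^9)$. Passing from $w$ to $v$ multiplies it by
\[
 \prod_le^{is\xi_l|\xi_l|}P_0(\xi_l/N)=1+O\big(\tau\jb{\xi_{\min}}\xi_{\max}\big).
\]
The two largest frequencies are comparable, so $|\cC_1(w)-\cC_1(v)|\le C\tau\norm w_{H^5}^3$.

In the leading term we may replace $v_x$ by $w_x$, at a cost $C\tau$. Freeze $t$ and put $y_\sigma=e^{i\sigma\omega_N(D)}Pf$, so that $y_s=\partial_x^5v$. By \eqref{eq:bil} with $\zeta=N(1-P_0(\xi/N))$,
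\[
 \Big|\int w_x(f^2-y_0^2)\Big|\le C\norm{w_x(1-P)f}\le C\tau^{1/2}Q .
\]
By \eqref{eq:comm}, and \eqref{eq:bil} with $\zeta=\mu P_0(\xi/N)$,
\[
 \Big|\frac d{d\sigma}\int w_xy_\sigma^2\Big|=\big|\ip{[w_x,i\omega_N(D)]y_\sigma}{y_\sigma}\big|
 \le C\norm{w_{xx}\,\mu(D)y_\sigma}+C\le C\tau^{-1/2}Q .
\]
Integrating over $0\le\sigma\le s\le\tau$, we conclude that $|\cC(w)-\cC(v)|\le C\tau^{1/2}Q$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long} for Godunov splitting]
Let $E_0$ be a bound for $\cE$ on the ball of radius $R$ in $H^5$. Choose $\rho$ so that $\cE(v)\le E_0+1$ implies $\norm v_{H^5}\le\rho$. Suppose that $\cE(u_k)\le E_0+1$ for all $k<n$. Lemma~\ref{lem:energy}, applied on consecutive time intervals, gives
\[
 \cE(u_n)\le E_0+C(1+t_n)\tau^{1/2}.
\]
This is at most $E_0+1$ if $t_n\le c\tau^{-1/2}$ and both $c$ and $\tau$ are small. By induction, $\norm{u_n}_{H^5}\le\rho$ for these $n$, and all the Burgers steps are classical.

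As in \cite{HLR,DHKR}, we now transport the local errors with the exact flow. The functions $u_{k+1}$ and $\Phi^\tau u_k$ are bounded in $H^5$. So Lemmas~\ref{lem:local} and~\ref{lem:lip}\,(i) give
\begin{equation}\label{eq:fan}
\begin{aligned}
 \norm{u_n-u(t_n)}&\le\sum_{k=0}^{n-1}\norm{\Phi^{t_n-t_{k+1}}u_{k+1}-\Phi^{t_n-t_{k+1}}\Phi^\tau u_k}\\
 &\le Cn(1+t_n)\tau^{p+1}\le C(1+t_n)^2\tau^p,
\end{aligned}
\end{equation}
with $p=1$. If $t_n>c\tau^{-1/2}$, then the error is at most $2R\le2Rc^{-2}t_n^2\tau$.
\end{proof}

\section{Strang splitting}\label{sec:str}

Now let $u_n$ be defined by \eqref{eq:str}, and put $U_n=e^{\tau A/2}u_n$. Then
\[
 U_{n+1}=\Phi_A^\tau\circ\Phi_B^\tau(U_n).
\]
So $U_n$ is a Godunov sequence, with the same Sobolev norms and the same Burgers steps as $u_n$.

\begin{proof}[Proof of Theorem~\ref{thm:rough} for Strang splitting]
Let $u_0$ be small. Estimate \eqref{eq:norm} holds for the pair $U_n$ and $\Phi^{t_n}U_0$. For every $k$ we have $\norm{U_k-u_k}_{H^{-1}}\le C\tau^{1/2}$. Lemma~\ref{lem:lip}\,(ii), used at the times $0$ and $t_n$, then shows that \eqref{eq:norm} holds for the pair $u_n$ and $\Phi^{t_n}u_0$ as well. The rest of the proof for Godunov splitting used only \eqref{eq:norm}, scale invariance, and the inequality $\norm{u_n}\le\norm{u_0}$. It applies without change.
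\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long} for Strang splitting]
Apply the Godunov case to $U_n$. For $t_n\le c\tau^{-1/2}$ it shows that no shock forms and that $\norm{u_n}_{H^5}\le\rho$. Hence \eqref{eq:fan} holds with $p=2$. If $t_n>c\tau^{-1/2}$, then the error is at most $2R\le2Rc^{-4}t_n^4\tau^2$.
\end{proof}

We do not know whether \eqref{eq:long} remains true for Strang splitting in the range $\tau^{-1/2}\ll t_n\ll\tau^{-1}$.

\begin{thebibliography}{99}

\bibitem{ABFS} L.~Abdelouhab, J.~L. Bona, M.~Felland, and J.-C. Saut.
Nonlocal models for nonlinear, dispersive waves.
\textit{Physica D} 40:360--392 (1989).

\bibitem{ABCD} Y.~Alama Bronsard, X.~Chen, and M.~Dolbeault.
Spectrally accurate fully discrete schemes for some nonlocal and nonlinear integrable PDEs via explicit formulas.
arXiv:2412.13480.

\bibitem{ABCM} Y.~Alama Bronsard, C.~Court\`es, and B.~Melinand.
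Splitting methods for Intermediate Long Wave and perturbed Benjamin--Ono models.
arXiv:2608.05540.

\bibitem{ABL} Y.~Alama Bronsard and T.~Laurens.
On the convergence of explicit formulas for $L^2$ solutions to the Benjamin--Ono and continuum Calogero--Moser equations.
arXiv:2602.19046.

\bibitem{Ben} T.~B. Benjamin.
Internal waves of permanent form in fluids of great depth.
\textit{J. Fluid Mech.} 29:559--592 (1967).

\bibitem{CS} R.~Carles and C.~Su.
Scattering and uniform in time error estimates for splitting method in NLS.
\textit{Found. Comput. Math.} 24:683--722 (2024).

\bibitem{Chen} X.~Chen.
Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit.
arXiv:2402.12898.

\bibitem{Choi} B.~Choi.
Long-time continuum limits for twisted Schr\"odinger lattices.
arXiv:2609.34081.

\bibitem{CET} P.~Constantin, W.~E, and E.~S. Titi.
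Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\textit{Comm. Math. Phys.} 165:207--209 (1994).

\bibitem{Daf} C.~M. Dafermos.
\textit{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed.
Springer, Berlin (2016).

\bibitem{DHKR} R.~Dutta, H.~Holden, U.~Koley, and N.~H. Risebro.
Operator splitting for the Benjamin--Ono equation.
\textit{J. Differential Equations} 259:6694--6717 (2015). arXiv:1311.1766.

\bibitem{FW} Y.~Feng and Y.~Wu.
Temporal error growth of Strang splitting method for the periodic cubic NLS.
arXiv:2609.15912.

\bibitem{Gal} S.~T. Galtung.
A convergent Crank--Nicolson Galerkin scheme for the Benjamin--Ono equation.
\textit{Discrete Contin. Dyn. Syst.} 38:1243--1268 (2018).

\bibitem{Ger} P.~G\'erard.
An explicit formula for the Benjamin--Ono equation.
\textit{Tunis. J. Math.} 5:593--603 (2023).

\bibitem{GV} J.~Ginibre and G.~Velo.
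Smoothing properties and existence of solutions for the generalized Benjamin--Ono equation.
\textit{J. Differential Equations} 93:150--212 (1991).

\bibitem{HLW} E.~Hairer, C.~Lubich, and G.~Wanner.
\textit{Geometric Numerical Integration}, 2nd ed.
Springer, Berlin (2006).

\bibitem{HKR} H.~Holden, K.~H. Karlsen, and N.~H. Risebro.
Operator splitting methods for generalized Korteweg--de Vries equations.
\textit{J. Comput. Phys.} 153:203--222 (1999).

\bibitem{HKRT} H.~Holden, K.~H. Karlsen, N.~H. Risebro, and T.~Tao.
Operator splitting for the KdV equation.
\textit{Math. Comp.} 80:821--846 (2011).

\bibitem{HLR} H.~Holden, C.~Lubich, and N.~H. Risebro.
Operator splitting for partial differential equations with Burgers nonlinearity.
\textit{Math. Comp.} 82:173--185 (2013).

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig.
Global well-posedness of the Benjamin--Ono equation in low-regularity spaces.
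\textit{J. Amer. Math. Soc.} 20:753--798 (2007).

\bibitem{Kato} T.~Kato.
On the Cauchy problem for the (generalized) Korteweg--de Vries equation.
\textit{Adv. Math. Suppl. Stud.} 8:93--128 (1983).

\bibitem{KM} C.~E. Kenig and Y.~Martel.
Asymptotic stability of solitons for the Benjamin--Ono equation.
\textit{Rev. Mat. Iberoam.} 25:909--970 (2009).

\bibitem{KLV} R.~Killip, T.~Laurens, and M.~Vi\c{s}an.
Sharp well-posedness for the Benjamin--Ono equation.
\textit{Invent. Math.} 236:999--1054 (2024).

\bibitem{KT} H.~Koch and N.~Tzvetkov.
On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$.
\textit{Int. Math. Res. Not.} 2003(26):1449--1464 (2003).

\bibitem{MP} R.~Mosincat and D.~Pilod.
Unconditional uniqueness for the Benjamin--Ono equation.
\textit{Pure Appl. Anal.} 5:285--322 (2023).

\bibitem{Ono} H.~Ono.
Algebraic solitary waves in stratified fluids.
\textit{J. Phys. Soc. Japan} 39:1082--1091 (1975).

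\bibitem{RS} F.~Rousset and K.~Schratz.
Convergence error estimates at low regularity for time discretizations of KdV.
\textit{Pure Appl. Anal.} 4:127--152 (2022).

\bibitem{Saut} J.-C. Saut.
Sur quelques g\'en\'eralisations de l'\'equation de Korteweg--de Vries.
\textit{J. Math. Pures Appl.} 58:21--61 (1979).

\bibitem{Tao} T.~Tao.
Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$.
\textit{J. Hyperbolic Differ. Equ.} 1:27--49 (2004).

\end{thebibliography}
\end{document}
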